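# On Three-point Functions in the Full SU(4) Sector of ABJM Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute planar, tree-level three-point functions of ABJM theory in which one operator is an arbitrary regular Bethe eigenstate of the alternating SU(4) spin chain, with any number of roots on all three nodes. When the other two operators are chiral primaries, we obtain every structure constant, for all polarizations and all non-extremal lengths. The result is one determinant times a sum, over partitions of the auxiliary roots alone, of products of two determinants. When the other two operators are non-protected SU(2)×SU(2) states on a common vacuum, we obtain a sum of products of five determinants. It contains the formula of Bissi, Kristjansen, Martirosyan and Orselli as a one-term special case.

## 1 Introduction

The scalar single-trace operators of planar ABJM theory [1] are diagonalized by the Bethe ansatz of an alternating SU(4) spin chain [2]. Their three-point functions are much less well understood. Bissi, Kristjansen, Martirosyan and Orselli [3] carried the methods of [4, 5] over to the SU(2)×SU(2) sector, where the chain splits into two Heisenberg chains, and found a product of determinants. They left the extension to the full SU(4) sector open.

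Progress since then has concerned special configurations. First steps towards hexagon form factors were taken in [6]. For two determinant operators and one SU(4) Bethe state, a closed formula was conjectured in [7]. The closest work to ours is that of Wu and Yang [8], who considered one SU(4) Bethe state and two chiral primaries in the twisted-translated frame. They evaluated the correlator when the Bethe state shares at most one propagator with one of the chiral primaries, which allows at most one root per node. They conjectured that the boundary state involved is not integrable otherwise.

More is known in $\mathcal N=4$ SYM. A class of SU(3) structure constants was computed in [9], using a factorization found by Wheeler [10]. For two protected operators, higher-rank formulas follow from the hexagon approach [11, 12] and from separation of variables [13]. These results do not apply to the ABJM chain, in which two momentum-carrying nodes are coupled through one auxiliary node.

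Here we remove the restrictions of [8]: the bridge lengths, the numbers of roots and the polarizations are all arbitrary. The new ingredient is the overlap formula (3.2). It needs only the auxiliary Bethe equations, so it can be applied to a segment of the chain, and it does not rely on an integrable boundary state. We also extend the formula of [3] to three non-protected operators of which one is a general SU(4) state.

Section 2 describes the operators and their contractions. Section 3 treats two chiral primaries, and section 4 treats three non-protected operators. We conclude in section 5. The overlap formula is proved in appendix A, and appendix B collects the SU(2) scalar products that we need.

## 2 Three-point functions in the SU(4) sector of ABJM theory

### 2.1 Operators and contractions

The scalars $Y^I$ and $\bar Y_I$, $I=1,\dots,4$, have dimension 1/2. A single-trace operator with $2L$ fields is a state $|\psi\rangle$ of a chain with $Y$ on the odd sites and $\bar Y$ on the even sites, invariant under translation by two sites. Its two-point function is proportional to $L\langle\psi|\psi\rangle$. For three unit-normalized operators with $2L_1,2L_2,2L_3$ fields we write

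$$
\langle \mathcal O_1(x_1)\mathcal O_2(x_2)\mathcal O_3(x_3)\rangle=\frac1N\,\frac{C_{123}}{|x_{12}|^{\ell_{12}}|x_{13}|^{\ell_{13}}|x_{23}|^{\ell_{23}}}. \tag{2.1}
$$

Here $\ell_{12}=L_1+L_2-L_3$ is the number of propagators between $\mathcal O_1$ and $\mathcal O_2$, and similarly for the other pairs. We assume that all $\ell_{ij}$ are positive and abbreviate $\ell=\ell_{12}$.

A planar contraction pairs terms of the form

$$
\mathrm{tr}(B_{12}B_{13})\ \text{in }\mathcal O_1,\qquad \mathrm{tr}(B_{12}B_{23}^\dagger)\ \text{in }\mathcal O_2^\dagger,\qquad \mathrm{tr}(B_{23}B_{13})\ \text{in }\mathcal O_3^\dagger, \tag{2.2}
$$

where $B_{ij}$ is a word of $\ell_{ij}$ fields. Cyclic translations give a factor $L_1L_2L_3$.

There remain two classes of contractions. In class $\epsilon=0$ all three traces in (2.2) begin with a $Y$, and in class $\epsilon=1$ they all begin with a $\bar Y$. The word $B_{12}$ contains $a$ fields $Y$ and $b$ fields $\bar Y$, where

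$$
(a_0,b_0)=(\lceil \ell/2\rceil,\lfloor \ell/2\rfloor),\qquad (a_1,b_1)=(b_0,a_0). \tag{2.3}
$$

The corresponding numbers for $B_{13}$ are $a'=L_1-a$ and $b'=L_1-b$.

### 2.2 Bethe states

A Bethe state is labelled by a set of roots $\mathbf t=\mathbf u\cup\mathbf w\cup\mathbf v$. We call these roots of colour 1, 2 and 3, and denote their numbers by $K_u,K_w,K_v$, with sum $K$. The roots $\mathbf w$ are the auxiliary ones.

A function evaluated on a set means the product over its elements, so that $(\mathbf u+\frac i2)^a=\prod_{u\in\mathbf u}(u+\frac i2)^a$. We write $|X|$ for the number of elements of $X$, and $Q_X(x)=\prod_{x'\in X}(x-x')$. Unions in summation ranges are disjoint.

Define

$$
\begin{aligned}
&\zeta(x,x')=\frac{x-x'-i}{x-x'} &&\text{for roots of equal colour},\\
&\zeta(w,x)=w-x+\tfrac i2,\quad \zeta(x,w)=w-x-\tfrac i2 &&\text{for }w\in\mathbf w,\ x\in\mathbf u\cup\mathbf v,\\
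&\zeta(u,v)=\zeta(v,u)=1 &&\text{for }u\in\mathbf u,\ v\in\mathbf v .
\end{aligned} \tag{2.4}
$$

To a chain with $a$ sites $Y$ and $b$ sites $\bar Y$, in any order, we attach the functions

$$
\phi^\pm(u)=(u\pm\tfrac i2)^a,\qquad \phi^\pm(w)=1,\qquad \phi^\pm(v)=(v\pm\tfrac i2)^b. \tag{2.5}
$$

On a single site the non-vanishing Bethe vectors are

$$
\begin{aligned}
Y\text{ site:}\quad&|\emptyset\rangle=Y^1,&&|u\rangle=Y^2,&&|u,w\rangle=Y^3,&&|u,w,v\rangle=-Y^4,\\
\bar Y\text{ site:}\quad&|\emptyset\rangle=\bar Y_4,&&|v\rangle=-\bar Y_3,&&|w,v\rangle=\bar Y_2,&&|u,w,v\rangle=\bar Y_1 .
\end{aligned} \tag{2.6}
$$

On a chain cut into a left and a right part they are given recursively by

$$
|\mathbf t\rangle=\sum_{\mathbf t=\alpha\cup\beta}\zeta(\alpha,\beta)\,\phi_r^+(\alpha)\,\phi_l^-(\beta)\;|\alpha\rangle_l\otimes|\beta\rangle_r . \tag{2.7}
$$

The result does not depend on where the cuts are made. Equation (2.7) is the coproduct formula for nested Bethe vectors [14].¹ A coordinate Bethe ansatz for the same chain was given in [7].

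The Bethe equations of [2] read

$$
\Phi_x\equiv\frac{\phi^+(x)\,\zeta(x,\mathbf t\setminus x)}{\phi^-(x)\,\zeta(\mathbf t\setminus x,x)}=1,\qquad x\in\mathbf t, \tag{2.8}
$$

with $a=b=L$. We call a solution *regular* if all $\zeta(x,x')$ and $\phi^\pm(x)$ are finite and non-zero, and the roots of each colour are invariant under complex conjugation as a set. For such a solution $|\mathbf t\rangle$ is an eigenstate. Its Hermitian conjugate is the dual Bethe vector, and its norm is the Gaudin determinant [15]

$$
\|\mathbf t\|^2=\phi^+(\mathbf t)\,\phi^-(\mathbf t)\prod_{x\ne x'}\zeta(x,x')\ \det_{x,x'\in\mathbf t}\big(i\,\partial_{x'}\log\Phi_x\big). \tag{2.9}
$$

With $e^{iP_X}=(X+\frac i2)/(X-\frac i2)$, the trace condition is $e^{iP_{\mathbf u}+iP_{\mathbf v}}=1$.

Multiplying (2.8) over a subset $\alpha$ with complement $\beta$ gives

$$
\phi^+(\alpha)\,\zeta(\alpha,\beta)=\phi^-(\alpha)\,\zeta(\beta,\alpha). \tag{2.10}
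$$

The coefficient in (2.7) therefore equals $\zeta(\beta,\alpha)\phi^+_l(\beta)\phi_r^-(\alpha)$ times $\phi_l^-(\mathbf t)/\phi_l^+(\mathbf t)$. Taking the left part to be the first site, we find

$$
|\mathbf t\rangle_{\text{sites }1,2,\dots,2L}=e^{-iP_{\mathbf u}}\,|\mathbf t\rangle_{\text{sites }2,\dots,2L,1}. \tag{2.11}
$$

This relates the two classes of contractions.

All our results are expressed through one function. For a set $X=\{x_j\}$ and a polynomial $f$, let

$$
Z(X|f)=\frac{\det_{j,k}\big[f(x_j+\frac i2)(x_j-\frac i2)^{k-1}-f(x_j-\frac i2)(x_j+\frac i2)^{k-1}\big]}{i^{|X|}\,\det_{j,k}\big[x_j^{k-1}\big]}. \tag{2.12}
$$

This is the partial domain wall partition function [16], with the zeros of $f$ as inhomogeneities. It vanishes if $\deg f<|X|$, because the coefficients of $f$ then form a null vector of the matrix. Expanding the rows and using the Vandermonde formula gives

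$$
Z(X|f)=i^{-|X|}\sum_{X=X_+\cup X_-}(-1)^{|X_-|}\,\zeta(X_+,X_-)\,f(X_++\tfrac i2)\,f(X_--\tfrac i2). \tag{2.13}
$$

¹ The vector $\mathbb B$ of [14, 15], at $c=i$ and with arguments $\mathbf u-\frac i2$, $\mathbf w-i$, $\mathbf v-\frac{3i}2$, is related to ours by $|\mathbf t\rangle=i^{-K}\phi^-(\mathbf t)\,\zeta(\mathbf w,\mathbf u)\,\zeta(\mathbf v,\mathbf w)\,\mathbb B$.

## 3 One Bethe state and two chiral primaries

Let $\mathcal O_1$ be any regular Bethe state $|\mathbf t\rangle$, and let

$$
\mathcal O_2=\frac{\mathrm{tr}\,[(\bar y\cdot Y)(y\cdot\bar Y)]^{L_2}}{\sqrt{L_2}},\qquad
\mathcal O_3=\frac{\mathrm{tr}\,[(\bar n\cdot Y)(n\cdot\bar Y)]^{L_3}}{\sqrt{L_3}},\qquad y\cdot\bar y=n\cdot\bar n=0. \tag{3.1}
$$

Such operators span the chiral primaries. Since the polarizations are arbitrary, the SU(4) descendants of $\mathcal O_1$ are covered as well.

### 3.1 The overlap formula

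Contraction with $\mathcal O_2$ defines a product covector $\langle y,\bar y|$, which sends $Y^I$ to $y_I$ and $\bar Y_I$ to $\bar y_I$ on each site. We regard $y$ as a row and $\bar y$ as a column, so that $\langle y,\bar y|g=\langle yg,g^{-1}\bar y|$ for $g\in SL(4)$.

Consider a chain with $a$ sites $Y$ and $b$ sites $\bar Y$. Assume that all $\zeta(x,x')$ are finite and non-zero, and that the roots $\mathbf w$ obey (2.8). No equations are imposed on $\mathbf u$ and $\mathbf v$. Then, for $y_1=\bar y_4=1$ and $y\cdot\bar y=0$,

$$
\boxed{\;\langle y,\bar y|\mathbf t\rangle=(-1)^{K_vK_w}\,y_2^{K_u-K_w}(-\bar y_3)^{K_v-K_w}\;Z(\mathbf w|Q_{\mathbf u})\sum_{m=0}^{K_w}\bar y_1^{\,m}\,y_4^{K_w-m}\,\mathcal S_m(a,b)\;} \tag{3.2}
$$

where

$$
\mathcal S_m(a,b)=\sum_{\substack{\mathbf w=\mathbf w'\cup\mathbf w''\\ |\mathbf w'|=m}}\zeta(\mathbf w',\mathbf w'')\,\frac{Q_{\mathbf w'}(\mathbf v-\frac i2)}{Q_{\mathbf w'}(\mathbf u+\frac i2)}\;Z(\mathbf u|x^aQ_{\mathbf w'})\;Z(\mathbf v|x^bQ_{\mathbf w''}). \tag{3.3}
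$$

The overlap vanishes unless $K_w\le\min(K_u,K_v)$. We prove these statements in appendix A.

Each auxiliary root thus becomes an extra inhomogeneity for exactly one of the two Heisenberg chains. The sums over partitions of the momentum-carrying roots have been carried out completely. The terms $m=0$ and $m=K_w$ are single products of determinants, of the kind found for SU(3) in [10]. The intermediate terms are the ones that require the auxiliary Bethe equations.

### 3.2 The structure constants

By (A.1), a solution of (2.8) gives a highest-weight state. It is therefore invariant under every upper triangular matrix $h$ with unit diagonal. We use this freedom to simplify one bridge, as was done for SU(2) in [17].

For $n_1\bar n_4\neq0$, let the first row of $h$ be $n/n_1$, and set $h_{23}=0$, $h_{24}=-\bar n_2/\bar n_4$, $h_{34}=-\bar n_3/\bar n_4$. Then

$$
nh^{-1}=(n_1,0,0,0),\qquad h\bar n=(0,0,0,\bar n_4)^T .
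$$

The vectors $y'=yh^{-1}$ and $\bar y'=h\bar y$ have $y_1'=y_1$, $\bar y_4'=\bar y_4$ and

$$
y_2'=\frac{[ny]}{n_1},\qquad \bar y_3'=-\frac{[\bar n\bar y]}{\bar n_4},\qquad y_4'=\frac{y\cdot\bar n}{\bar n_4},\qquad \bar y_1'=\frac{n\cdot\bar y}{n_1}, \tag{3.4}
$$

where $[ny]=n_1y_2-n_2y_1$ and $[\bar n\bar y]=\bar n_3\bar y_4-\bar n_4\bar y_3$.

After this transformation the word $B_{13}$ is projected on the vacuum, so all roots in (2.7) go to $B_{12}$. Each class of contractions then contributes the product of four factors:

1. The bridge $B_{12}$ gives $y_1^a\bar y_4^b$ times the overlap (3.2), evaluated at $y'/y_1$ and $\bar y'/\bar y_4$. The formula applies because the equations for $\mathbf w$ do not depend on the length of the chain.
2. The bridge $B_{13}$ gives $n_1^{a'}\bar n_4^{b'}(\mathbf u+\frac i2)^{a'}(\mathbf v+\frac i2)^{b'}$.
3. The bridge $B_{23}$ gives $(y\cdot\bar n)^{L_2-a}(n\cdot\bar y)^{L_2-b}$.
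4. Equation (2.11) gives $e^{-i\epsilon P_{\mathbf u}}$.

We label the term $m$ by $k=a-K_u+m$, and set $\bar k=\ell-K_u-K_v+K_w-k$. In both classes the polarizations then combine into

$$
\begin{aligned}
T_k={}&y_1^{k}\;n_1^{d_1-k}\;\bar y_4^{\bar k}\;\bar n_4^{d_3-\bar k}\;[ny]^{K_u-K_w}\,[\bar n\bar y]^{K_v-K_w}\\
&\times(y\cdot\bar n)^{L_2-K_u+K_w-k}\,(n\cdot\bar y)^{L_2-K_v+K_w-\bar k}.
\end{aligned} \tag{3.5}
$$

Here $d_1=L_1-2K_u+K_w$ and $d_3=L_1-2K_v+K_w$ are the outer Dynkin labels of $\mathcal O_1$. The $T_k$ are linearly independent, since $T_{k+1}/T_k$ is a non-constant function that does not depend on $k$.

Our main result is that $C_{123}=\sum_kC_kT_k$, with

$$
\boxed{\;
\begin{aligned}
C_k={}&(-1)^{K_vK_w}\sqrt{L_1L_2L_3}\;\frac{Z(\mathbf w|Q_{\mathbf u})}{\|\mathbf t\|}\\
&\times\sum_{\epsilon=0,1}e^{-i\epsilon P_{\mathbf u}}\,(\mathbf u+\tfrac i2)^{L_1-a_\epsilon}(\mathbf v+\tfrac i2)^{L_1-b_\epsilon}\;\mathcal S_{k+K_u-a_\epsilon}(a_\epsilon,b_\epsilon).
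\end{aligned}\;} \tag{3.6}
$$

It is understood that $\mathcal S_m=0$ unless $0\le m\le K_w$. The vanishing of $Z(X|f)$ for $\deg f<|X|$ shows that $C_k=0$ unless $k,\bar k\ge0$.

For even $\ell$ the two classes differ only by a phase, and give an overall factor $1+e^{-iP_{\mathbf u}}$. All these structure constants therefore vanish for states with $e^{iP_{\mathbf u}}=-1$.

In the twisted-translated frame of [7, 8], the polarizations have only first and fourth components. Only states with $K_u=K_w=K_v$ survive, and $T_{k+1}=-T_k$. The structure constant in that frame is $\sum_k(-1)^kC_k$, up to an overall sign.

### 3.3 Examples

**The vacuum.** For $\mathbf t=\emptyset$ and even $\ell$, (3.6) gives one structure with coefficient $2\sqrt{L_1L_2L_3}$. For odd $\ell$ it gives two structures, each with coefficient $\sqrt{L_1L_2L_3}$. This is the known result for three chiral primaries, eq. (2.19) of [7].

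**One root of each colour.** The solutions are $w=0$ and $u=-v=\frac12\cot\frac p2$, where $p$ is a non-zero multiple of $2\pi/(L_1+1)$ modulo $2\pi$. Their norm is $\|\mathbf t\|^2=2L_1(L_1+1)(u^2+\frac14)^{2L_1-1}$. Put

$$
\sigma_j=\frac{\sin(jp/2)}{\sin(p/2)},\qquad \mathcal N=\sqrt{\frac{L_2L_3}{2(L_1+1)}}.
$$

Up to a common phase, the non-zero structure constants are

$$
\begin{aligned}
\ell=2j:&\qquad C_{j-1}=C_j=2\mathcal N\cos\tfrac p2\;\sigma_j\sigma_{j+1},\\
\ell=2j+1:&\qquad C_j=2\mathcal N\sigma_{j+1}^2,\qquad C_{j\pm1}=\mathcal N\sigma_j\sigma_{j+2}.
\end{aligned} \tag{3.7}
$$

Since $\sigma_{j+1}^2-\sigma_j\sigma_{j+2}=1$, the twisted-translated structure constant vanishes for every even $\ell$ and has modulus $2\mathcal N$ for every odd $\ell$. For $\ell=1$ this is the value that follows from eqs. (5.18)–(5.21) of [8].²

**Two roots of each colour.** Take $L_1=2$, $\mathbf u=\mathbf v=\{\pm\sqrt{3/20}\}$ and $\mathbf w=\{\pm1/\sqrt5\}$. This solution describes the singlet

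$$
\mathrm{tr}(Y^I\bar Y_IY^J\bar Y_J)+\mathrm{tr}(Y^I\bar Y_JY^J\bar Y_I).
$$

For $\ell=2$ only the intermediate term $m=1$ contributes. We have

$$
Z(\mathbf w|Q_{\mathbf u})=-\tfrac65,\qquad \mathcal S_1(1,1)=-\tfrac{48}{25},\qquad (\mathbf u+\tfrac i2)(\mathbf v+\tfrac i2)=\tfrac4{25},\qquad e^{iP_{\mathbf u}}=1.
$$

The determinant in (2.9) equals $500\cdot\frac{625}2$, which gives $\|\mathbf t\|^2=10\,(2304/3125)^2$. Hence $C_0=\sqrt{L_1L_2L_3/10}$.

Direct Wick contraction agrees. The displayed state has squared norm 40 and each class contributes 1, so that $C_0=2\sqrt{L_1L_2L_3/40}$.

² Eq. (5.22) in the arXiv version of [8] carries an additional square root of the length, which is not implied by the equations preceding it.

## 4 Three non-protected operators

We keep $\mathcal O_1$ a general regular SU(4) state and now take $\mathcal O_2$ and $\mathcal O_3$ from two different SU(2)×SU(2) sectors. For $j=2,3$, let $\mathbf t_j$ be a regular solution of length $2L_j$ with $(\mathbf u,\mathbf w,\mathbf v)=(\mathbf p_j,\emptyset,\mathbf q_j)$. The operator $\mathcal O_2^\dagger$ is $|\mathbf t_2\rangle$. The operator $\mathcal O_3^\dagger$ is $|\mathbf t_3\rangle$, rotated by an angle $\theta$ in the plane of the indices 2 and 3. Table 1 lists the fields.

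| Operator | Vacuum, $\bar Y$ sites | Excitation, $\bar Y$ sites | Vacuum, $Y$ sites | Excitation, $Y$ sites |
|---|---|---|---|---|
| $\mathcal O_2$ | $\bar Y_1$ | $\bar Y_2$ | $Y^4$ | $-Y^3$ |
| $\mathcal O_3$ | $\bar Y_1$ | $\cos\theta\,\bar Y_2+\sin\theta\,\bar Y_3$ | $Y^4$ | $\sin\theta\,Y^2-\cos\theta\,Y^3$ |

*Table 1: The field content of $\mathcal O_2$ and $\mathcal O_3$ in section 4.*

The correlator vanishes unless

$$
K_u=|\mathbf p_2|+|\mathbf p_3|-\ell_{23},\qquad K_v=|\mathbf q_2|+|\mathbf q_3|-\ell_{23}. \tag{4.1}
$$

When these conditions hold,

$$
C_{123}=\frac{\sqrt{L_1L_2L_3}}{\|\mathbf t\|\,\|\mathbf t_2\|\,\|\mathbf t_3\|}\sum_{\epsilon=0,1}e^{i\epsilon\delta}\,\mathcal C(a_\epsilon,b_\epsilon),\qquad \delta=P_{\mathbf p_2}+P_{\mathbf p_3}-P_{\mathbf u}, \tag{4.2}
$$

where

$$
\begin{aligned}
\mathcal C(a,b)={}&(-1)^{L_2-b+|\mathbf t_2|+|\mathbf t_3|}\,(\sin\theta)^{\ell_{23}+K_w}\\
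&\times(\mathbf p_2-\tfrac i2)^{L_2-a}(\mathbf q_2-\tfrac i2)^{L_2-b}(\mathbf p_3+\tfrac i2)^{L_3-a'}(\mathbf q_3+\tfrac i2)^{L_3-b'}\\
&\times\sum_{\mathbf u\cup\mathbf v=\alpha\cup\beta}(\cos\theta)^{|\beta|-K_w}\,\zeta(\alpha,\beta\cup\mathbf w)\,\phi^+_{13}(\alpha)\,\phi^-_{12}(\beta)\;Z(\mathbf w|Q_\beta)\\
&\qquad\times Z(\mathbf p_2\cup\alpha_u|x^a)\,Z(\mathbf q_2\cup\alpha_v|x^b)\,Z(\mathbf p_3\cup\beta_u|x^{a'})\,Z(\mathbf q_3\cup\beta_v|x^{b'}).
\end{aligned} \tag{4.3}
$$

The subscripts $u$ and $v$ select the roots of one colour, and $\phi^\pm_{12},\phi^\pm_{13}$ are the functions (2.5) of the words $B_{12},B_{13}$. The sum is restricted to

$$
|\alpha_u|=|\mathbf p_2|-L_2+a,\qquad |\alpha_v|=|\mathbf q_2|-L_2+b .
$$

Terms with $|\beta|<K_w$ are absent because $Z(\mathbf w|Q_\beta)$ vanishes.

To derive (4.3), cut $\mathcal O_1$ with (2.7) and consider the three bridges in turn.

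1. By table 1, only excitations can be contracted across $B_{23}$. This bridge is therefore frozen and gives $(-1)^{L_2-b}(\sin\theta)^{\ell_{23}}$. Counting the remaining excitations gives (4.1) and the restriction on the sum.

2. The bridge $B_{12}$ sees only $Y^1,Y^2,\bar Y_4,\bar Y_3$. By (2.6) it cannot hold an auxiliary root. It therefore receives a subset $\alpha$ of $\mathbf u\cup\mathbf v$, and $|\alpha\rangle$ is a tensor product of two SU(2) Bethe vectors.

3. The bridge $B_{13}$ receives $\beta\cup\mathbf w$. The covector acting on it is $(\cos\theta)^{|\beta|}\langle\chi|e^{\tan\theta\,E_2}$, where $\langle\chi|$ is the unrotated SU(2)×SU(2) covector and $E_2$ is the raising operator defined in appendix A. Equations (A.3) and (2.13) give
$$
\langle\chi|e^{sE_2}|\beta\cup\mathbf w\rangle=s^{K_w}\,Z(\mathbf w|Q_\beta)\,\langle\chi|\beta\rangle .
$$

What remains is a product of four SU(2) scalar products, each with a block of frozen excitations. By (2.2), this block stands on the right for $\mathcal O_2^\dagger$ and on the left for $\mathcal O_3^\dagger$. Equation (B.3) then gives (4.3). Applying (2.11) to all three states gives the phase $e^{i\delta}$ in (4.2).

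The configuration of [3] is the case $\theta=\pi/2$, $K_w=0$ with $\ell$ even, after exchanging the labels 1 and 2. Only $\beta=\emptyset$ survives. The first two determinants on the last line of (4.3) are then the two Slavnov products of [3]. The last two are the amplitudes of the domain wall configuration in $\mathcal O_3$; since nothing else about this operator enters, either of its fields may serve as the vacuum.

Thus the term $\epsilon=0$ reproduces the factorized formula of [3]. The class $\epsilon=1$, which appears in [8] but not in [3], multiplies it by $1+e^{i\delta}$.

## 5 Conclusion

Equation (3.6) gives all planar, non-extremal, tree-level three-point functions of two chiral primaries and one regular Bethe state in the scalar sector of ABJM theory. Equation (4.2) extends the determinant representation of [3] to a general SU(4) state contracted with two non-protected SU(2)×SU(2) states. The cited inputs are the nested Bethe vectors with their norm and, in section 4 only, the SU(2) scalar product (B.1).

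We have not treated correlators in which two or three operators carry auxiliary roots. Singular solutions of the Bethe equations, which need a regularization, are also left aside.

A natural next step is to include loop corrections. Equation (A.10) gives the weight of each partition of the momentum-carrying roots as a product of two determinants, for any number of magnons. It provides tree-level data against which a hexagon construction for ABJM theory can be tested.

## A Details of the overlap formula

### A.1 The raising operators

Let $E_{IJ}$ be the matrix units and $E_c=E_{c,c+1}$. They act by $E_cY^{c+1}=Y^c$ and $E_c\bar Y_c=-\bar Y_{c+1}$. For arbitrary roots,

$$
E_c|\mathbf t\rangle=\frac1i\sum_{x\text{ of colour }c}\big[\phi^+(x)\,\zeta(x,\mathbf t\setminus x)-\phi^-(x)\,\zeta(\mathbf t\setminus x,x)\big]\,|\mathbf t\setminus x\rangle. \tag{A.1}
$$

This is the known zero-mode action [18]. We check it here in our normalization.

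On one site, a term on the right survives only if $\mathbf t\setminus x$ is one of the sets in (2.6). Suppose first that this set has no root of colour $c$. The bracket is then $\pm i$ if $x$ extends the set to the next one in the list, and zero otherwise. This agrees with the left side, including the signs in (2.6).

Suppose instead that $\mathbf t$ has two roots $x,x'$ of colour $c$. The left side vanishes. The right side is proportional to

$$
\big[f(x+\tfrac i2)-f(x'-\tfrac i2)\big]\zeta(x,x')+\big[f(x'+\tfrac i2)-f(x-\tfrac i2)\big]\zeta(x',x),
$$

with $\deg f\le2$. The two brackets equal $f'(\frac{x+x'}2)$ times $x-x'+i$ and $x'-x+i$ respectively, so the terms cancel.

For longer chains, apply $E_c$ to (2.7) and use induction. For a fixed partition $\alpha\cup\beta$ of $\mathbf t\setminus x$, the left and right parts contribute

$$
\begin{aligned}
&\phi_r^+(x)\,\zeta(x,\beta)\big[\phi_l^+(x)\zeta(x,\alpha)-\phi_l^-(x)\zeta(\alpha,x)\big]\\
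&+\phi_l^-(x)\,\zeta(\alpha,x)\big[\phi_r^+(x)\zeta(x,\beta)-\phi_r^-(x)\zeta(\beta,x)\big].
\end{aligned}
$$

The middle terms cancel, and the other two form the bracket in (A.1).

### A.2 Sums over partitions as a group representation

On functions of the subsets of $\mathbf t$, introduce the associative product

$$
(F*F')(\alpha)=\sum_{\alpha=\alpha_1\cup\alpha_2}\zeta(\alpha_1,\alpha_2)\,F(\alpha_1)\,F'(\alpha_2). \tag{A.2}
$$

This is a shuffle product of Feigin–Odesskii type [19]. Let $e_c$ equal one on single roots of colour $c$ and zero on all other subsets.

For a set $\alpha$ of one colour, the residues of $Q_\alpha(x-i)/Q_\alpha(x)$ give $\sum_{x\in\alpha}\zeta(x,\alpha\setminus x)=|\alpha|$. Hence $\exp(se_c)$ takes the value $s^{|\alpha|}$ on subsets of colour $c$, and vanishes on all others.

The $e_c$ satisfy the Serre relations. Clearly $e_1*e_3=e_3*e_1$. For adjacent colours, evaluate

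$$
e_c*e_c*e_{c'}-2\,e_c*e_{c'}*e_c+e_{c'}*e_c*e_c
$$

on two roots $x,x'$ of colour $c$ and one root of colour $c'$. The result is $i(x-x'+i)\zeta(x,x')+(x\leftrightarrow x')=0$. Since the $e_c$ are nilpotent, the assignment $\rho(e^{sE_c})=\exp(se_c)$ extends to a homomorphism $\rho$ on the group of upper triangular matrices with unit diagonal.

Let $\Psi(\alpha)=\langle\chi|\alpha\rangle$ for some covector $\langle\chi|$. By (A.1), replacing $\langle\chi|$ with $\langle\chi|E_c$ sends $\Psi$ to

$$
i\,\Psi*(\phi^-e_c)-i\,(\phi^+e_c)*\Psi .
$$

Left and right multiplication commute, so this exponentiates to

$$
\begin{aligned}
\langle\chi|g|\mathbf t\rangle=\sum_{\mathbf t=\mathbf t_+\cup\mathbf t_0\cup\mathbf t_-}&i^{|\mathbf t_+|+|\mathbf t_-|}\,\zeta(\mathbf t_+,\mathbf t_0\cup\mathbf t_-)\,\zeta(\mathbf t_0,\mathbf t_-)\,\phi^+(\mathbf t_+)\,\phi^-(\mathbf t_-)\\
&\times\rho(g^{-1})(\mathbf t_+)\;\langle\chi|\mathbf t_0\rangle\;\rho(g)(\mathbf t_-).
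\end{aligned} \tag{A.3}
$$

For the vacuum covector $\langle0|$, only $\mathbf t_0=\emptyset$ contributes.

From now on let $r+r'=1$. For $c=1,3$, matrix multiplication gives

$$
e^{rE_c}e^{E_2}e^{r'E_c}=e^{r'E_2}e^{E_c}e^{rE_2}.
$$

Apply $\rho$ and evaluate on $X\cup W$, where $X$ has colour $c$ and $W$ has colour 2. This yields

$$
\begin{aligned}
&\sum_{X=S\cup\bar S}r^{|S|}r'^{|\bar S|}\,\zeta(S,\bar S)\,\zeta(S,W)\,\zeta(W,\bar S)\\
&\qquad=\sum_{W=W'\cup W''}r'^{|W'|}r^{|W''|}\,\zeta(W',W'')\,\zeta(W',X)\,\zeta(X,W'').
\end{aligned} \tag{A.4}
$$

This is the known duality of the modified Izergin determinant [20].

### A.3 Factorization

The equations for $\mathbf w$ imply $E_2|\mathbf t\rangle=0$. For $y_2\ne0$, acting with $e^{sE_2}$ lets us set $y_3=0$ without changing $y_2,y_4,\bar y_1,\bar y_3$.

Put $M=s_1E_{12}$ and $\bar M=s_3(E_{34}+s_2E_{24})$. Since $M^2=\bar M^2=\bar MM=0$, the following matrix has two factorizations:

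$$
g=1+M+\bar M+rM\bar M=e^{r'\bar M}e^{M}e^{r\bar M}=e^{rM}e^{\bar M}e^{r'M}. \tag{A.5}
$$

We have $\langle0|g=\langle y,\bar y|$, with

$$
y=(1,\ s_1,\ 0,\ r\,s_1s_2s_3),\qquad \bar y=(r's_1s_2s_3,\ -s_2s_3,\ -s_3,\ 1)^T. \tag{A.6}
$$

This covers all polarizations for which $y_2$, $\bar y_3$ and $y_4+\bar y_1$ are non-zero. The others follow by continuity.

Each root of colour $c$ carries one factor $s_c$. We extract $s_1^{K_u}s_2^{K_w}s_3^{K_v}$ and set $s_c=1$, so that $e^{s\bar M}=e^{E_2}e^{sE_3}e^{-E_2}$.

In (A.3) we use the first factorization in (A.5) for $g^{-1}$ and the second for $g$. The product $\rho(g^{-1})*\rho(g)$ then consists of twelve exponentials. They distribute the roots over twelve ordered groups, with the following weight per root:

$$
\begin{array}{ccccccc|ccccc}
W_1&S&W_2&\mathbf u_+&W_3&\bar S&W_4&T&W_5&\mathbf v_-&W_6&\bar T\\ \hline
1&-r&-1&-1&1&-r'&-1&r&1&1&-1&r'
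\end{array} \tag{A.7}
$$

Here $\mathbf w=W_1\cup\dots\cup W_6$, $\mathbf v_+=S\cup\bar S$ and $\mathbf u_-=T\cup\bar T$. Every pair of groups contributes $\zeta(\text{left},\text{right})$. Collecting the terms with given $\mathbf u_\pm$ and $\mathbf v_\pm$, we write

$$
\begin{aligned}
\langle y,\bar y|\mathbf t\rangle=i^Ks_1^{K_u}s_2^{K_w}s_3^{K_v}\sum_{\mathbf u_\pm,\mathbf v_\pm}&(-1)^{|\mathbf u_+|+|\mathbf v_+|}\,\phi^+(\mathbf u_+\cup\mathbf v_+)\,\phi^-(\mathbf u_-\cup\mathbf v_-)\\
&\times\zeta(\mathbf u_+,\mathbf u_-)\,\zeta(\mathbf v_+,\mathbf v_-)\;G .
\end{aligned} \tag{A.8}
$$

We evaluate $G$ in three steps. It is convenient to define $\tau_X(w)=\zeta(X,w)/\zeta(w,X)$ and to extract the factor $\zeta(\mathbf w,\mathbf u\cup\mathbf v)$. An auxiliary root then acquires a factor $\tau_X$ for every group $X\subset\mathbf u\cup\mathbf v$ on its left.

**Step 1: the sums over $S$ and $T$.** Apply (A.4) to $(X,W)=(\mathbf v_+,W_2\cup W_3)$ and to $(\mathbf u_-,W_5\cup W_6)$. Each of $W_2,W_3,W_5,W_6$ splits into a primed and a double-primed part. We obtain the extra factors

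$$
\zeta(W_2'\cup W_3',\,W_2''\cup W_3'')\;\zeta(W_5'\cup W_6',\,W_5''\cup W_6'').
$$

In particular, the roots in $W_6'$ have weight $-r'\tau_{\mathbf u_+}\tau_{\mathbf v}$, and those in $W_6''$ have weight $-r\,\tau_{\mathbf u}\tau_{\mathbf v}$.

**Step 2: the Bethe equations.** For the subset $W_6$, equation (2.10) reads

$$
\tau_{\mathbf u}(W_6)\,\tau_{\mathbf v}(W_6)\,\zeta(\mathbf w\setminus W_6,W_6)=\zeta(W_6,\mathbf w\setminus W_6).
$$

It moves $W_6$ to the front and divides its weights by $\tau_{\mathbf u}\tau_{\mathbf v}$. We now have ten groups of auxiliary roots, which we order and rename as in table 2.

| Group | Name | Weight per root |
|---|---|---|
| $W_6'$ | $A_1$ | $-r'/\tau_{\mathbf u_-}$ |
| $W_6'',\ W_1,\ W_2'$ | $\mu_1,\ \mu_2,\ \mu_3$ | $-r,\ \ 1,\ \ -r'$ |
| $W_2''$ | $A_2$ | $-r\,\tau_{\mathbf v_+}$ |
| $W_3'$ | $A_3$ | $r'\,\tau_{\mathbf u_+}$ |
| $W_3'',\ W_4,\ W_5'$ | $\nu_1,\ \nu_2,\ \nu_3$ | $(r,\ -1,\ r')\times\tau_{\mathbf u_+}\tau_{\mathbf v_+}$ |
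| $W_5''$ | $A_4$ | $r\,\tau_{\mathbf u}\tau_{\mathbf v_+}$ |

*Table 2: The ten groups of auxiliary roots, in order.*

The $\zeta$ factors among the auxiliary roots consist of $\zeta(\text{earlier},\text{later})$ for every pair of these ten groups, multiplied by

$$
\zeta(\mu_3,\nu_1)\,\zeta(\nu_3,\mu_1)\,\zeta(A_3,A_2)\,\zeta(A_1,A_4). \tag{A.9}
$$

**Step 3: cancellation.** Fix $A_1,\dots,A_4$ and the unions $\mu=\mu_1\cup\mu_2\cup\mu_3$ and $\nu=\nu_1\cup\nu_2\cup\nu_3$. The sum over the subdivisions of $\mu$ and $\nu$ is the function $\Theta(\mu,\nu)$ of section A.4. It vanishes unless both sets are empty, so only the four groups $A_j$ remain.

Their $\zeta$ factors combine into

$$
\zeta(A_1\cup A_2,\,A_3\cup A_4)\;\zeta(A_1\cup A_3,\,A_2\cup A_4).
$$

Their weights are $1/\tau_{\mathbf u_-}$ times

$$
-r',\qquad -r\,\tau_{\mathbf u_-}\tau_{\mathbf v_+},\qquad r'\,\tau_{\mathbf u},\qquad r\,\tau_{\mathbf u}\,\tau_{\mathbf u_-}\tau_{\mathbf v_+}.
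$$

The sum therefore splits into two independent sums over bipartitions of $\mathbf w$. The first has weight $-1$ on $A_1\cup A_2$ and $\tau_{\mathbf u}$ on $A_3\cup A_4$. Together with $\zeta(\mathbf w,\mathbf u)$ it equals $i^{-K_w}Z(\mathbf w|Q_{\mathbf u})$, by (2.13). In the second we put $\mathbf w'=A_1\cup A_3$ and $\mathbf w''=A_2\cup A_4$. Thus

$$
G=i^{-K_w}Z(\mathbf w|Q_{\mathbf u})\;\zeta(\mathbf w,\mathbf v)\sum_{\mathbf w=\mathbf w'\cup\mathbf w''}r'^{|\mathbf w'|}\,r^{|\mathbf w''|}\,\zeta(\mathbf w',\mathbf w'')\,\frac{\tau_{\mathbf v_+}(\mathbf w'')}{\tau_{\mathbf u_-}(\mathbf w')}. \tag{A.10}
$$

The remaining sum is also a determinant, by the row expansion used for (2.13).

Finally we insert (A.10) into (A.8), using

$$
\zeta(\mathbf w,\mathbf v)\frac{\tau_{\mathbf v_+}(\mathbf w'')}{\tau_{\mathbf u_-}(\mathbf w')}=\frac{\zeta(\mathbf w',\mathbf v)}{\zeta(\mathbf u,\mathbf w')}\;\zeta(\mathbf u_+,\mathbf w')\,\zeta(\mathbf w',\mathbf u_-)\;\zeta(\mathbf v_+,\mathbf w'')\,\zeta(\mathbf w'',\mathbf v_-).
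$$

Let $m=|\mathbf w'|$. By (2.13), the sums over $\mathbf u_\pm$ and $\mathbf v_\pm$ give, respectively,

$$
i^{-K_u}(-1)^{K_um}\,Z(\mathbf u|x^aQ_{\mathbf w'}),\qquad i^{-K_v}(-1)^{K_v(K_w-m)}\,Z(\mathbf v|x^bQ_{\mathbf w''}).
$$

The ratio $\zeta(\mathbf w',\mathbf v)/\zeta(\mathbf u,\mathbf w')$ is $(-1)^{(K_u+K_v)m}$ times the ratio of $Q$-functions in (3.3). The signs therefore combine to $(-1)^{K_vK_w}$. By (A.6),

$$
s_1^{K_u}s_2^{K_w}s_3^{K_v}\,r'^{m}r^{K_w-m}=y_2^{K_u-K_w}(-\bar y_3)^{K_v-K_w}\,\bar y_1^{\,m}\,y_4^{K_w-m}.
$$

This proves (3.2).

For $K_w>K_u$ the factor $Z(\mathbf w|Q_{\mathbf u})$ vanishes. For $K_w>K_v$, set $y_3=0$ and regard $y_2,y_4,\bar y_2,\bar y_3$ as independent variables. The right side of (3.2) then depends on $\bar y_3$ only through a negative power, while the left side is a polynomial, so both vanish.

### A.4 The cancellation identity

For two sets $\mu,\nu$ of roots of the same colour, and $r+r'=1$, define

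$$
\begin{aligned}
\Theta(\mu,\nu)=\sum_{\substack{\mu=\mu_1\cup\mu_2\cup\mu_3\\ \nu=\nu_1\cup\nu_2\cup\nu_3}}&(-r)^{|\mu_1|}(-r')^{|\mu_3|}\;r^{|\nu_1|}(-1)^{|\nu_2|}r'^{|\nu_3|}\\
&\times\zeta(\mu_3,\nu_1)\,\zeta(\nu_3,\mu_1)\prod_{j<k}\zeta(\mu_j,\mu_k)\,\zeta(\nu_j,\nu_k).
\end{aligned} \tag{A.11}
$$

We show, by induction on $|\mu|+|\nu|$, that $\Theta=0$ unless both sets are empty.

If $\mu$ is empty, $\Theta$ is the value on $\nu$ of $\exp(re_2)*\exp(-e_2)*\exp(r'e_2)$. This product is the unit element, so the claim holds.

Otherwise regard $\Theta$ as a rational function of one root $x\in\mu$. All its poles are at most simple. As $x\to\infty$ it tends to $(-r+1-r')\,\Theta(\mu\setminus x,\nu)=0$. It has no pole at another element of $\mu$, because it is symmetric in $\mu$.

A pole at $x=x'\in\nu$ can arise in two ways: $x\in\mu_3$ with $x'\in\nu_1$, or $x\in\mu_1$ with $x'\in\nu_3$. Both carry the weight $-rr'$, and the singular $\zeta$ factors have residues $-i$ and $+i$.

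Write $\hat\mu=\mu\setminus x$ and $\hat\nu=\nu\setminus x'$. At $x=x'$, the other factors involving these two roots multiply to $\zeta(\hat\mu,x)\zeta(x,\hat\nu)$ in the first case, and to $\zeta(x,\hat\mu)\zeta(\hat\nu,x)$ in the second. Neither product depends on how $\hat\mu$ and $\hat\nu$ are subdivided. The residue is therefore

$$
i\,rr'\,\big[\zeta(\hat\mu,x)\,\zeta(x,\hat\nu)-\zeta(x,\hat\mu)\,\zeta(\hat\nu,x)\big]\;\Theta(\hat\mu,\hat\nu).
$$

If $\hat\mu$ and $\hat\nu$ are both empty, the bracket vanishes. Otherwise $\Theta(\hat\mu,\hat\nu)=0$ by induction. So $\Theta$ has no poles and tends to zero at infinity, and it vanishes identically.

## B Restricted SU(2) scalar products

Consider a Heisenberg chain with $L$ sites. Its Bethe vectors $|X\rangle_L$ are given by (2.7) with roots of one colour, and are polynomial in the roots. Let $\mathbf p$ be a regular solution, and let $X$ be arbitrary with $|X|=|\mathbf p|$. Kostov and Matsuo [21] showed that Slavnov's scalar product is a partial domain wall partition function. In our normalization their result is

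$$
\langle\mathbf p|X\rangle_L=(-1)^{|\mathbf p|}\,Z(\mathbf p\cup X|x^L). \tag{B.1}
$$

A root at $i/2$ has $\phi^-=0$. In (2.7) it must then occupy the first site, and in (2.13) it must belong to $X_+$. Using $\zeta(\frac i2,x)=(x+\frac i2)/(x-\frac i2)$, we obtain

$$
\begin{aligned}
|X\cup\{\tfrac i2\}\rangle_L&=i^{L-1}(X+\tfrac i2)\;|\!\downarrow\rangle\otimes|X\rangle_{L-1},\\
Z(X\cup\{\tfrac i2\}|x^L)&=i^{L-1}(X+\tfrac i2)\;Z(X|x^{L-1}),
\end{aligned} \tag{B.2}
$$

where $\downarrow$ denotes an excitation. This is the freezing procedure of [5].

Both identities are polynomial in $X$, so they can be iterated $d$ times in (B.1). For $|X|=|\mathbf p|-d$ this gives

$$
\begin{aligned}
\langle\mathbf p|\,\big(|\!\downarrow^d\rangle\otimes|X\rangle_{L-d}\big)&=(-1)^{|\mathbf p|}\,(\mathbf p+\tfrac i2)^d\;Z(\mathbf p\cup X|x^{L-d}),\\
\langle\mathbf p|\,\big(|X\rangle_{L-d}\otimes|\!\downarrow^d\rangle\big)&=(-1)^{|\mathbf p|}\,(\mathbf p-\tfrac i2)^d\;Z(\mathbf p\cup X|x^{L-d}).
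\end{aligned} \tag{B.3}
$$

The second line follows from the first by $d$ applications of the translation property (2.11) for this chain.
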